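\documentclass[a4paper,10pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rset}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\title{Blocking optimal arborescences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bern\'ath and Pap showed that an arc set of minimum weight meeting every
minimum cost $r$-arborescence of a digraph can be computed in
$O(n^3T(n,m))$ time. Here $T(n,m)$ is the time of one minimum $s$--$t$ cut
computation on $n$ nodes and $m$ arcs. We give a short proof of this
theorem, with the better bound $O(n^2T(n,m))$. The proof keeps their tail
relocations and anchor nodes, but works only with reachability and
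ordinary cuts. It needs neither their min-min formula nor the theory of
in-solid sets, and the formula follows as a corollary. The only theorem
quoted is Fulkerson's description of the minimum cost arborescences.
\end{abstract}

\section{Introduction}

An \textbf{arborescence} of a digraph $D=(V,A)$ is the arc set of a
spanning tree whose arcs all point away from one node, its \textbf{root}.
When the root is $r$, we speak of an \textbf{$r$-arborescence}. Our
digraphs may have parallel arcs but no loops. We write $n=|V|$ and $m=|A|$,
and assume $n\ge 2$. Kamiyama \cite{kamiyama} asked how many arcs have to
be deleted to destroy all the cheapest $r$-arborescences. We consider the
weighted form of this question.

\begin{problem}[Blocking optimal $r$-arborescences]\label{prob:cost}
The input is a digraph $D=(V,A)$, a node $r$, costs $c:A\to\Rset$ and
weights $w:A\to\Rset_+$. Among the sets $H\subseteq A$ that meet all
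$r$-arborescences of minimum $c$-cost, find one with $w(H)$ as small as
possible.
\end{problem}

Bern\'ath and Pap \cite{bp} solved Problem \ref{prob:cost} with $O(n^3)$
minimum cut computations. We prove their theorem in the following stronger
form.

\begin{theorem}\label{thm:main}
Problem \ref{prob:cost} can be solved with fewer than $3n^2$ minimum
$s$--$t$ cut computations, each on at most $2n$ nodes and $2m+n$ arcs, and
$O(n^2(n+m))$ further operations. In particular, it can be solved in
strongly polynomial time $O(n^2T(n,m))$.
\end{theorem}

The idea is as follows. The optimal arborescences are described by a
laminar family. We select a node in each member and move the tails of the
arcs leaving that member to the selected node. If, after the deletion of
$H$, each selected node still reaches the rest of its member, then the
laminar constraints can be forgotten. Each member has a node that keeps
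this property unless more than half of the weight of an optimal $H$ lies
inside the member. The exceptional members therefore form a chain, and
guessing one node takes care of all of them.

Section \ref{sec:related} compares this argument with earlier work, and
Section \ref{sec:variants} replaces the costs by a laminar family. Section
\ref{sec:special} treats digraphs without such a family. Section
\ref{sec:tight} contains the algorithm and the proof of Theorem
\ref{thm:main}. In Section \ref{sec:further} we deduce the min-min formula
of \cite{bp}.

\section{Related work}\label{sec:related}

The proof in \cite{bp} has three parts. The first introduces a modified
cut function attached to the laminar family and proves a min-min formula
for it, by either of two inductions that delete arcs and members of the
family. The second obtains \textbf{anchor nodes} from a theorem of
B\'ar\'asz, Becker and Frank \cite{bbf}, the Helly property of in-solid
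sets. The third shows that suitable \textbf{tail relocations} turn a
minimizer of the formula into an ordinary double cut.

We take from \cite{bp} the reduction in Section \ref{sec:variants}, the
network for double cuts, the statement that anchors exist, and the plan of
relocating tails to anchors and to one guessed node. The choice of a
minimal optimal member, and the observation that anchors cannot fail in two
disjoint members, also come from there.

The main difference is that the first part disappears, together with the
modified cut function. We read off a relocation directly from an optimal
blocking set, and a shortest path argument (Lemma \ref{lem:lift}) then
shows that this set contains an ordinary double cut. In the second part a
single count replaces the in-solid sets; this count is adapted from the
proof of the Helly property in \cite{bbf}. The factor $n$ in the running
time is saved by finding anchors in a knock-out tournament, and by noting
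that two terminals determine the member in which a cut is to be sought.

Later work has addressed generalizations. Unions of $k$ arc-disjoint
arborescences were studied by Bern\'ath and Pap \cite{bp2} for uniform
costs. Bern\'ath and Kir\'aly \cite{bk} handled arbitrary costs with unit
weights and fixed $k$, using matroids defined recursively along the laminar
family. Assembling a solution from solutions on the maximal smaller
members, as we do in Lemma \ref{lem:lift}, is a standard step that appears
there too. B\'erczi et al.\ \cite{bcklx} investigated the node-deletion
version of double cuts. We are not aware of an earlier simplification of
the proof in \cite{bp}.

\section{The problem and its laminar variant}\label{sec:variants}

For $Z\subseteq V$ and $B\subseteq A$, we write $D[Z]$ for the subdigraph
induced by $Z$, and $B[Z]$ for the set of arcs of $B$ with both ends in
$Z$. In a weighted digraph $G$, the arcs entering $Z$ form the set
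$\delta^{in}_G(Z)$, and $\varrho_G(Z)$ is their total weight.

\begin{theorem}[Fulkerson \cite{fulk}; see also
{\cite[Chapter 52]{schrijver}}]\label{thm:fulk}
Suppose that $D$ has an $r$-arborescence. In $O(nm)$ time one can compute
a set $A'\subseteq A$ and a laminar family $\cL$ of non-empty subsets of
$V-r$ with the following property: the minimum cost $r$-arborescences are
exactly the $r$-arborescences that lie in $A'$ and have exactly one arc
entering each member of $\cL$.
\end{theorem}

This is complementary slackness for the dual solution found by Fulkerson's
algorithm. Negative costs can be removed beforehand by adding a constant to
$c$.

From now on $\cL$ is a laminar family of non-empty subsets of $V$ that
includes $V$ and all singletons. Its sets are called \textbf{members}. The
\textbf{children} of a member $F$ are the maximal members properly
contained in $F$. They partition $F$ when $|F|\ge2$.

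\begin{definition}
A \textbf{tight arborescence} of a member $F$ is an arborescence $B$ of
$D[F]$ such that $B[C]$ is an arborescence of $D[C]$ for every member
$C\subseteq F$. An arc set \textbf{blocks} $F$ if it meets every tight
arborescence of $F$. The minimum weight of such a set is $\gamma(F)$, with
$\gamma(F)=+\infty$ if $|F|=1$.
\end{definition}

A tight arborescence of $V$ induces a tight arborescence of each member.
Hence a set that blocks some member $F$ also blocks $V$, and
$\gamma(F)\ge\gamma(V)$.

\begin{problem}\label{prob:tight}
Given $D$, $w$ and $\cL$, find an arc set of minimum weight that blocks
$V$.
\end{problem}

\begin{claim}\label{cl:reduce}
Problem \ref{prob:cost} reduces to Problem \ref{prob:tight} on a spanning
subdigraph of $D$ in $O(n(n+m))$ time.
\end{claim}

\begin{proof}
If there is no $r$-arborescence, the answer is $\emptyset$. Otherwise apply
Theorem \ref{thm:fulk}, and delete the arcs outside $A'$ and those entering
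$r$. Every remaining arborescence $B$ has root $r$, so a non-empty set
$F\subseteq V-r$ contains the heads of exactly $|F|$ arcs of $B$. Thus $B$
enters $F$ exactly once if and only if the forest $B[F]$ has $|F|-1$ arcs,
that is, if and only if $B[F]$ is an arborescence of $D[F]$. After adding
$V$ and the singletons to $\cL$, the tight arborescences of $V$ are
therefore the minimum cost $r$-arborescences of the input.
\end{proof}

\section{Blocking all arborescences -- double cuts and anchors}
\label{sec:special}

In this section $G=(U,E)$ is any digraph with nonnegative arc weights. A
\textbf{root of $G$} is a node from which every node is reachable, or
equivalently, the root of some arborescence of $G$.

\begin{definition}
A \textbf{double cut} of $G$ is a set
$\delta^{in}_G(X)\cup\delta^{in}_G(Y)$, where $X,Y\subseteq U$ are disjoint
and non-empty. It is an \textbf{$(s,t)$-double cut} if $s\in X$ and
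$t\in Y$. Its weight is $\varrho_G(X)+\varrho_G(Y)$. The minimum weight of
a double cut is $\mu(G)$, with $\mu(G)=+\infty$ if $|U|=1$.
\end{definition}

Both parts of the next lemma are known; see \cite{bp}.

\begin{lemma}\label{lem:double}
For $H\subseteq E$, the digraph $G-H$ has no root if and only if $H$
contains a double cut of $G$. For $s\ne t$, a minimum weight $(s,t)$-double
cut can be found with one minimum cut computation on $2|U|$ nodes and
$2|E|+|U|$ arcs.
\end{lemma}

\begin{proof}
A non-empty set entered by no arc contains every root, so two disjoint sets
of this kind exclude a root. Conversely, a digraph without a root has at
least two strong components entered by no arc.

For the second statement, take two copies $v^1,v^2$ of each node $v$,
joined by an arc $v^1v^2$ of infinite capacity. For each $uv\in E$ add arcs
$v^1u^1$ and $u^2v^2$ of capacity $w(uv)$. The source side of an
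$s^1$--$t^2$ cut has the form $X^1\cup(U-Y)^2$ with $s\in X$ and $t\in Y$.
The capacity of this cut is $\varrho_G(X)+\varrho_G(Y)$ if
$X\cap Y=\emptyset$, and is infinite otherwise.
\end{proof}

A node $a$ is an \textbf{anchor} of $G$ if $\varrho_G(Z)\ge\mu(G)/2$
whenever $\emptyset\ne Z\subseteq U-a$. Taking for $Z$ the set of nodes
that $a$ does not reach in $G-H$, we see that
\begin{equation}\label{eq:anchor}
\text{an anchor of $G$ is a root of $G-H$ whenever } w(H)<\mu(G)/2.
\end{equation}

\begin{lemma}\label{lem:anchor}
The digraph $G$ has an anchor, and one can be found with $2(|U|-1)$ minimum
cut computations in $G$.
\end{lemma}

\begin{proof}
We may assume $|U|\ge2$. Let
$\lambda(u)=\min\{\varrho_G(Z):\emptyset\ne Z\subseteq U-u\}$ and
$\lambda^*=\max_u\lambda(u)$. Every node is missed by some non-empty set
$X$ with $\varrho_G(X)\le\lambda^*$. So we can choose a minimal collection
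$X_1,\dots,X_h$ of such sets with empty intersection. Then $h\ge2$, and the
sets $Y_i=\bigcap_{j\ne i}X_j$ are non-empty and pairwise disjoint. An arc
enters at most one $Y_i$, and if it enters one, then it enters some $X_j$.
Hence
\[
\sum_{i=1}^h\varrho_G(Y_i)\le\sum_{j=1}^h\varrho_G(X_j)\le h\lambda^*.
\]
The two smallest terms on the left show that $\mu(G)\le2\lambda^*$. Thus
every maximizer of $\lambda$ is an anchor.

To find a maximizer, consider the minimum cut values
$\lambda(u,v)=\min\{\varrho_G(Z):v\in Z\subseteq U-u\}$. If
$\lambda(u,v)\ge\lambda(v,u)$, then $\lambda(u)\ge\lambda(v)$. Indeed, let
$\emptyset\ne Z\subseteq U-u$. If $v\notin Z$, then
$\varrho_G(Z)\ge\lambda(v)$ by definition. If $v\in Z$, then
$\varrho_G(Z)\ge\lambda(u,v)\ge\lambda(v,u)\ge\lambda(v)$. So two cut
computations let us discard one of any two candidates, and we do this
$|U|-1$ times.
\end{proof}

\section{Blocking tight arborescences}\label{sec:tight}

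\subsection{Relocating the tails}

For an arc $e=uv$ of $D$, let $L_e$ be the largest member that contains $u$
but not $v$. It exists because $\{u\}\in\cL$.

\begin{definition}
A \textbf{selector} $\sigma$ assigns a node $\sigma(C)\in C$ to each member
$C$. The digraph $D_\sigma$ is obtained from $D$ by moving the tail of each
arc $e$ to $\sigma(L_e)$. Arcs keep their names, heads and weights. For
$G=D-H$ we write $G_\sigma=D_\sigma-H$.
\end{definition}

If the head of $e$ is in a member $F$, then by laminarity $L_e$ is either a
proper subset of $F$ or disjoint from $F$. Both the old and the new tail
lie in $L_e$. Consequently, \emph{$D_\sigma[F]$ has the same arcs as
$D[F]$, and it depends only on the values $\sigma(C)$ with
$C\subsetneq F$.} Moreover, if $e$ goes from a child $C$ of $F$ to another
child, then $L_e=C$, so its new tail is $\sigma(C)$.

\begin{lemma}\label{lem:sound}
For every selector $\sigma$, a tight arborescence $B$ of a member $F$ is
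also an arborescence of $D_\sigma[F]$, with the same root. Hence every
double cut of $D_\sigma[F]$ blocks $F$.
\end{lemma}

\begin{proof}
The set $B$ has $|F|-1$ arcs and no head moves, so it is enough to show
that $B$ still connects $F$ in the undirected sense. By induction on $|F|$,
the set $B[C]$ still connects each child $C$. The other arcs of $B$ join
the same pairs of children as before.
\end{proof}

The next lemma is a converse for selectors that select roots.

\begin{lemma}\label{lem:lift}
Let $G=D-H$ and $F\in\cL$. Suppose that $\sigma(C)$ is a root of
$G_\sigma[C]$ for every member $C\subsetneq F$. Then every root $x$ of
$G_\sigma[F]$ is the root of a tight arborescence of $F$ that avoids $H$.
\end{lemma}

\begin{proof}
We use induction on $|F|$, the case $|F|=1$ being trivial. For each child
$C$ of $F$, take a shortest path $P_C$ from $x$ to $\sigma(C)$ in
$G_\sigma[F]$. Let $v_C$ be its first node in $C$, and if $x\notin C$, let
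$e_C$ be its arc with head $v_C$. All arcs of $G_\sigma[F]$ that leave $C$
start at $\sigma(C)$, so $P_C$ stays in $C$ from $v_C$ on. Thus $v_C$
reaches $\sigma(C)$ within $C$, and is itself a root of $G_\sigma[C]$. By
induction, $C$ has a tight arborescence $B_C$ with root $v_C$ that avoids
$H$.

Let $B$ consist of all the sets $B_C$ and all the arcs $e_C$, with their
original tails. Each node of $F-x$ is the head of exactly one arc of $B$,
and $x$ is the head of none. If $e_C$ comes from the child $C'$, then
$\sigma(C')$ precedes $\sigma(C)$ on $P_C$, so $P_{C'}$ is shorter than
$P_C$. Taking the children in order of increasing $|P_C|$, we see that $x$
reaches all their nodes in $B$. Hence $B$ is an arborescence of $D[F]$ with
root $x$ that avoids $H$. It is tight because $B[C]=B_C$ for every child
$C$.
\end{proof}

\subsection{The algorithm}

The algorithm first builds a selector $\alpha$ of anchors, from the small
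members to the large ones. This is possible because $D_\alpha[F]$ is known
once $\alpha$ is defined below $F$. It then computes one double cut for
each ordered pair of nodes. For distinct nodes $s$ and $t$, let $F_{st}$ be
the smallest member containing both, and define the selector $\alpha^s$ by
\[
\alpha^s(C)=
\begin{cases}
s&\text{if }s\in C,\\
\alpha(C)&\text{otherwise.}
\end{cases}
\]

\begin{quote}\sffamily
Algorithm BLOCKING

\textbf{INPUT} $D$, $w$ and $\cL$ as in Problem \ref{prob:tight}

\textbf{OUTPUT} An arc set of minimum weight that blocks $V$
\begin{enumerate}
\item For each $F\in\cL$, in order of increasing size, let $\alpha(F)$ be
an anchor of $D_\alpha[F]$.
\item For each ordered pair of distinct nodes $s,t$, let $H_{st}$ be a
minimum weight $(s,t)$-double cut of $D_{\alpha^s}[F_{st}]$.
\item Return a set $H_{st}$ of least weight.
\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:correct}
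The output of \textsf{BLOCKING} blocks $V$ and has weight $\gamma(V)$.
\end{theorem}

\begin{proof}
Write $\gamma=\gamma(V)$, which is finite since $n\ge2$. Every $H_{st}$
blocks $V$ by Lemma \ref{lem:sound}, so we only have to find a pair with
$w(H_{st})\le\gamma$.

Let $F$ be a minimal member with $\gamma(F)=\gamma$. Let $H$ be a set of
weight $\gamma$ that blocks $F$, and put $G=D-H$. In this proof $C$ always
denotes a member properly contained in $F$. Lemma \ref{lem:sound} and the
choice of $F$ give
\begin{equation}\label{eq:strict}
\mu(D_\sigma[C])\ge\gamma(C)>\gamma
\qquad\text{for every $C$ and every selector $\sigma$.}
\end{equation}
Call $C$ \textbf{heavy} if $w(H[C])>\gamma/2$, and \textbf{light}
otherwise. Two heavy members cannot be disjoint, so the heavy members form
a chain.

\begin{enumerate}
\item \emph{There is a selector $\sigma$ that agrees with $\alpha$ on the
light members, such that $\sigma(C)$ is a root of $G_\sigma[C]$ for every
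$C$.}

Start with $\sigma=\alpha$. Go up the chain, and for each heavy $C$
redefine $\sigma(C)$ to be a root of $G_\sigma[C]$. Such a root exists by
\eqref{eq:strict} and Lemma \ref{lem:double}, and later changes do not
affect $G_\sigma[C]$. A light $C$ contains only light members, so
$D_\sigma[C]=D_\alpha[C]$. Since
$w(H[C])\le\gamma/2<\mu(D_\alpha[C])/2$, the anchor $\alpha(C)$ is a root
of $G_\sigma[C]$ by \eqref{eq:anchor}.

\item \emph{There are disjoint non-empty sets $X,Y\subseteq F$, entered by
no arc of $G_\sigma[F]$, such that no $C$ meets both.}

As $H$ blocks $F$, Lemma \ref{lem:lift} shows that $G_\sigma[F]$ has no
root. Lemma \ref{lem:double} gives disjoint non-empty sets $X,Y$ entered by
none of its arcs. Since $\sigma(C)$ reaches all of $C$ in this digraph,
\begin{equation}\label{eq:meets}
C\cap X\ne\emptyset\ \text{ implies }\ \sigma(C)\in X,
\end{equation}
and the same holds for $Y$. In particular, $C$ cannot meet both sets.

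\item \emph{For suitable $s$ and $t$, the set $H$ contains an
$(s,t)$-double cut of $D_{\alpha^s}[F_{st}]$.}

The heavy members form a chain, so some node $s\in X\cup Y$ lies in every
heavy member that meets $X\cup Y$. By symmetry assume $s\in X$, and take
any $t\in Y$. No $C$ contains both nodes, so $F_{st}=F$. We compare
$\sigma(C)$ with $\alpha^s(C)$.
\begin{itemize}
\item If $C$ misses $X\cup Y$, then both are outside $X\cup Y$.
\item If $s\in C$, then both are in $X$, by \eqref{eq:meets}.
\item Otherwise $C$ is light, and both are equal to $\alpha(C)$.
\end{itemize}
Passing from $D_\sigma[F]$ to $D_{\alpha^s}[F]$ therefore moves no tail
into or out of $X$ or $Y$. So these sets define the same double cut in the
two digraphs, and this double cut is contained in $H$.
\end{enumerate}
It follows that $w(H_{st})\le w(H)=\gamma$.
\end{proof}

\subsection{Running time}

At most $n-1$ members are not singletons, so Step 1 needs at most
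$2(n-1)^2$ minimum cut computations by Lemma \ref{lem:anchor}. Step 2 needs
$n(n-1)$ of them by Lemma \ref{lem:double}. Each network has at most $2n$
nodes and $2m+n$ arcs, and its finite capacities are input weights. Each
set $L_e$ or $F_{st}$ is found in $O(n)$ time by walking in the tree of
$\cL$. Once these sets are known, each network is built in $O(n+m)$ time.

As in \cite{bp}, we use the usual conventions that $T$ is at least linear,
and that enlarging a network by a constant factor changes $T$ by a constant
factor. Problem \ref{prob:tight} is thus solved in $O(n^2T(n,m))$ time.
Together with Claim \ref{cl:reduce} and Theorem \ref{thm:correct}, this
proves Theorem \ref{thm:main}.

\section{Further notes}\label{sec:further}

The min-min formula of \cite{bp} was not used above, but it now follows
quickly, with weights. For $Z\subseteq F\in\cL$, let $M_F(Z)$ be the set of
arcs $e$ of $D[F]$ that have their head in $Z$ and satisfy
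$L_e\cap Z=\emptyset$. These are the arcs of $D[F]$ that enter $Z$ without
leaving a member that meets $Z$, so $M_F(Z)$ is the $\cL[F]$-cut of
\cite{bp}.

\begin{cor}[Bern\'ath and Pap \cite{bp}]
The value $\gamma(V)$ is the minimum of $w(M_F(X))+w(M_F(Y))$ over all
$F\in\cL$ and all disjoint non-empty $X,Y\subseteq F$.
\end{cor}

\begin{proof}
For every selector $\sigma$ we have
$M_F(Z)\subseteq\delta^{in}_{D_\sigma[F]}(Z)$. Applying this to the double
cut returned by the algorithm shows that the minimum is at most
$\gamma(V)$.

Conversely, we show that every set $M_F(X)\cup M_F(Y)$ blocks $F$. Let $B$
be a tight arborescence of $F$. By symmetry we may assume that its root is
outside $X$. Choose $\sigma$ with $\sigma(C)\in X$ for every member $C$
that meets $X$. Then $M_F(X)=\delta^{in}_{D_\sigma[F]}(X)$, and $B$ meets
this set by Lemma \ref{lem:sound}.
\end{proof}

The selector $\alpha$ depends on $w$. For this reason our argument does not
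yield a polyhedral description of the blocking sets, a question raised in
\cite{bp}.

\end{document}
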